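\documentclass[12pt]{amsart}
\usepackage[margin=20truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Auteq}{Auteq}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\SL}{SL}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\fZ}{\mathfrak Z}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
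\newcommand{\GLt}{\widetilde{\mathrm{GL}}{}^+_2(\bR)}

\title[Half-spherical twists and degenerate curves]
{Half-spherical twists and the autoequivalences\\ of degenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a reducible fiber of a smooth surface fibered over a curve, of any genus and with any multiplicities. We prove that Arai's half-spherical twists and the standard autoequivalences generate $\Auteq D^b(F)$ unless $F$ is a Kodaira fiber, and that for a non-multiple Kodaira fiber only the twist along $\cO_F$ has to be added. In these cases we identify the group, modulo explicit standard autoequivalences, with an orbifold fundamental group in which half-spherical twists become half twists. This extends theorems of Opper and Arai from type $\mathrm I_n$ to the other Kodaira types. We also prove Karube's conjecture on stability conditions for all reducible Kodaira fibers, including the multiple ones.
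\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
For a complex projective scheme $X$, write $A(X)=\Aut X\ltimes\Pic X\times\bZ[1]$ for the group of standard autoequivalences of $D^b(X)$. Arai \cite[Theorem 1.2]{Ara} found a source of further autoequivalences of singular schemes. If $i\colon X_0\to X$ is a fiber of a flat morphism of smooth varieties and $i_*E$ is spherical, then the twist $T_{i_*E}$ of \cite{ST} restricts to an autoequivalence $H_E$ of $D^b(X_0)$ with $i_*H_E\cong T_{i_*E}\,i_*$. This is the \emph{half-spherical twist} along $E$. For line bundles on $(-2)$-curves of an elliptic surface it was found independently by Karube \cite{Kar}.

For the Kodaira fiber $F_n$ of type $\mathrm I_n$, Opper \cite{Opp} constructed a surjection from $\Auteq D^b(F_n)$ to the mapping class group $\MCG(T_n)$ of the $n$-punctured torus, whose kernel is standard. Arai \cite[Theorem 1.3]{Ara} showed that it sends $H_{\cO_G}$ to a half twist for each component $G$. These proofs use curves on the mirror torus. Surface models also apply to nodal curves of gentle type \cite{Opp2}, but no such model is available for the fibers $\mathrm I_n^*$, $\mathrm{II}^*$, $\mathrm{III}^*$, $\mathrm{IV}^*$ or for general fibers of higher genus. We treat all fibers by one method, which needs no mirror.

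\subsection{Half-spherical twists as generators}
Let $S\to C$ be a flat projective morphism with connected fibers from a smooth quasi-projective complex surface to a smooth curve. Let $i\colon F\to S$ be a reducible fiber, with its scheme structure. It is a \emph{Kodaira fiber} if all its components are $(-2)$-curves. Put
\[
B(F)=\langle H_{\cO_G(a)}\mid G\subset F\text{ is a $(-2)$-curve},\ a\in\bZ\rangle .
\]
Our first result is a converse to Arai's construction.

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item If $F$ is not a Kodaira fiber, then $\Auteq D^b(F)=\langle A(F),B(F)\rangle$.
\item If $F$ is a non-multiple Kodaira fiber, then $\Auteq D^b(F)=\langle A(F),B(F),T_{\cO_F}\rangle$, and this group is transitive on spherical objects.
\item If $F$ is a multiple Kodaira fiber, then $\langle A(F),B(F)\rangle$ is the group of all autoequivalences preserving the class of a point up to sign.
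\end{enumerate}
In cases (1) and (2), every connected projective Gorenstein curve $Y$, reduced or not, with $D^b(Y)\cong D^b(F)$ is isomorphic to $F$.
\end{theorem}

For reduced Kodaira fibers the last assertion is due to L\'opez Mart\'in \cite{LM}. Necessary conditions in the non-reduced case are given in \cite{LT}. For integral curves of genus one, see \cite{BK}.

\subsection{Half twists for all types}
Suppose that $F$ is not a multiple Kodaira fiber. Let $\Delta$ be the finite root system spanned by the $(-2)$-curves of $F$, taken modulo the class of $F$ in the Kodaira case. Let $\mathfrak h$ be its complex Cartan space, $P\subset\mathfrak h$ the coweight lattice, and $\mathbb H$ the upper half-plane. Put
\[
\cE=\begin{cases}
\{(\tau,z)\in\mathbb H\times\mathfrak h\mid \alpha(z)\notin\bZ+\bZ\tau\text{ for all }\alpha\in\Delta\}&\text{if $F$ is a Kodaira fiber},\\
\{z\in\mathfrak h\mid\alpha(z)\notin\bZ\text{ for all }\alpha\in\Delta\}&\text{otherwise}.
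\end{cases}
\]
Let $\Gamma$ be the group of transformations of $\cE$ generated by the Weyl group, the linear symmetries of $\Delta$ induced by $\Aut F$, the translations by $P$ and, in the Kodaira case, the action $(\tau,z)\mapsto\bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\bigr)$ of $\SL_2(\bZ)$. Define
\[
\MCG(F)=\pi_1^{\mathrm{orb}}(\cE/\Gamma),
\]
the group of all lifts of elements of $\Gamma$ to the universal cover of $\cE$. In type $\mathrm I_n$ the quotient $\cE/\Gamma$ parametrizes curves of genus one with $n$ unordered points. Thus $\MCG(F_n)=\MCG(T_n)$ for $n\geq3$; for $n=2$ one divides by the central involution.

We regard points of $\cE$ as central charges $Z$, and use the contractible region where $\operatorname{Im}Z(\cO_G)>0$ for all $(-2)$-curves $G$ as base point. Each hyperplane $Z(\cO_G(a))=0$ meets the boundary of this region. The \emph{half twist} $h_{G,a}$ is the lift of the reflection in this hyperplane given by a small counterclockwise half-turn around it. In type $\mathrm I_n$ it exchanges two punctures along an arc.

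\begin{theorem}\label{thm:B}
If $F$ is not a multiple Kodaira fiber, there is an exact sequence
\[
1\to(\Aut^0F\ltimes\Pic^0F)\times\bZ[1]\to\Auteq D^b(F)\xrightarrow{\ \Upsilon\ }\MCG(F)\to1
\]
with $\Upsilon(H_{\cO_G(a)})=h_{G,a}$ for all $G$ and $a$. Here $\Aut^0F$ consists of the automorphisms preserving each $(-2)$-curve, and $\Pic^0F$ of the line bundles of degree zero on each $(-2)$-curve.
\end{theorem}

For a Kodaira fiber, let $\Stab^\dagger(F)$ be the component of the space of stability conditions which contains slope stability. Karube \cite[Theorem 1.1]{Kar} proved that it covers an explicit domain of central charges. We prove \cite[Conjecture 1.3]{Kar} in full.

\begin{theorem}\label{thm:C}
For every reducible Kodaira fiber $F$, multiple or not, $\Stab^\dagger(F)$ is simply connected and is preserved by all autoequivalences.
\end{theorem}

For multiple Kodaira fibers we do not determine the orbit of the class of a point.

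\subsection{Strategy}
The main step is to move an object $x$ with $\Hom(x,x)=\bC$, no negative self-extensions and class of square zero to a skyscraper sheaf, and to show that the ways of doing so form a connected set.
\begin{enumerate}
\item The top and bottom cohomology objects of $x$ give two $\Hom$-orthogonal classes in a heart. We separate them by a linear form.
\item A strict separation lowers the cohomological amplitude of $x$.
\item If no strict separation exists, the linear form singles out a smaller configuration of curves. We then use induction, applied to objects whose support extends beyond that configuration.
\end{enumerate}
The idea of lowering the amplitude by twists or tilts comes from Bapat--Deopurkar--Licata \cite{BDL} and Hara--Wemyss \cite{HW}. Bayer--Bridgeland \cite{BB} used it to prove simple connectedness for K3 surfaces of Picard rank one. For affine preprojective algebras, the existence of a non-zero separating form is a theorem of Shimpi \cite{Shi}. On surfaces, chains of $(-2)$-curves were treated in \cite{IU,IUU}.

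\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up stability conditions and their chambers. Section \ref{sec:sep} proves the separation statement, and Section \ref{sec:bricks} carries out the induction. The three theorems are deduced in Section \ref{sec:app}.

\subsection{Notations and conventions}
Functors are $\bC$-linear and exact, and components carry their reduced structure. A \emph{brick} is an object $x$ with $\Hom(x,x)=\bC$ and $\Ext^{<0}(x,x)=0$; its support is connected. We write $A\perp B$ if $\Ext^*(A,B)=0=\Ext^*(B,A)$. The subscript in $\Ext_S$ means that both objects are pushed forward to $S$. A twist $H_{\cO_G(a)}$ fixes objects supported away from $G$ \cite[Proposition 4.11]{Ara} and does not change cohomology sheaves outside $G$. Until Section \ref{sec:multiple}, $F$ is not a multiple Kodaira fiber.

\section{Preliminaries}\label{sec:prelim}
\subsection{Blocks and their lattices}
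For $A,B\in D^b(F)$, the triangle $A[1]\to i^*i_*A\to A$ gives exact sequences
\begin{equation}\label{eq:les}
\Ext^{j-2}(A,B)\to\Ext^j(A,B)\to\Ext^j_S(A,B)\to\Ext^{j-1}(A,B).
\end{equation}
Hence $\Ext^*$ and $\Ext_S^*$ have the same lowest non-zero term, and the next term of the first injects into that of the second. We also use a fact valid on any curve, since modules there have depth at most one. If $m\leq n$ are the extreme cohomological degrees of the stalk $x_p$, then
\begin{equation}\label{eq:depth}
\Ext^*(x,\cO_p)\text{ starts in degree }-n,\qquad
\Ext^*(\cO_p,x)\text{ starts in degree $m$ or $m+1$}.
\end{equation}

A \emph{configuration} is a non-empty connected set $I$ of $(-2)$-curves of $F$. Either it is of type ADE, or it is a whole Kodaira fiber, in which case we call it \emph{elliptic}. A \emph{block} is a configuration or a closed point. For a block $I$, let $|I|\subset F$ be the underlying set, $\cD_I$ the category of complexes supported on $|I|$, and $\Coh_I$ its standard heart.

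For a configuration $I$, an object of $\cD_I$ has a class $(c_1,\chi)\in\Lambda=\bZ^I\oplus\bZ$. The form $(A,B)=-c_1(A)\cdot c_1(B)$ is even and positive semidefinite. Its radical $R$ has as a basis the class $\delta$ of a point, together with $[\cO_F]$ in the elliptic case. A \emph{root} is a class of square $2$; modulo $R$ the roots form an irreducible finite root system. As $\omega_S$ is trivial near $|I|$, Serre duality and \eqref{eq:les} give
\begin{equation}\label{eq:euler}
(A,B)=\dim\Hom(A,B)+\dim\Hom(B,A)-\dim\Ext^1_S(A,B)
\end{equation}
whenever $A,B\in\cD_I$ have no negative extensions in either direction. If both $\Hom$ spaces vanish, then $(A,B)\leq0$, with equality only if $A\perp B$. The class of a brick $A\in\cD_I$ is a root or lies in $R$, and it lies in $R$ if $\Ext^1(A,A)\ne0$.

\subsection{Stability conditions}
Fix a configuration $I$. Let $\fZ$ be the affine space of central charges
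\[
Z=-\chi+\beta(c_1)+\sqrt{-1}\,\eta(c_1),\qquad\beta,\eta\in\Hom(\bZ^I,\bR),
\]
subject to $Z(\cO_F)=\sqrt{-1}$ in the elliptic case. Let $\fZ^\circ$ be the subset where no root vanishes. We write stability conditions as $\sigma=(Z,\cP)$. The following is in \cite{Kar} for elliptic $I$, and follows \cite{Bri08}; we recall the proof in order to cover both cases.

\begin{proposition}\label{prop:stab}
\begin{enumerate}
\item The charges with $\eta(G)>0$ for all $G\in I$, together with the heart $\Coh_I$, form a set $c_0$ of stability conditions on $\cD_I$. It is characterized by the property that all $\cO_p$, $p\in|I|$, are stable of phase $1$. The component $\Stab_I\supset c_0$ of the space of stability conditions with charge in $\fZ^\circ$ is a covering of $\fZ^\circ$.
\item The boundary of $c_0$ has walls $(G,a)=\{\eta(G)=0,\ a<\beta(G)<a+1\}$ for $G\in I$ and $a\in\bZ$. On the other side of $(G,a)$ lies $H_{\cO_G(a)}(c_0)$.
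\item For elliptic $I$, the group $A(F)$ and the twist $T_{\cO_F}$ preserve $\Stab^\dagger(F)=\Stab_I\cdot\GLt$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Stable objects are bricks, so their classes $v$ lie in finitely many cosets of $R$. Since $Z$ is injective on $R\otimes\bR$, the ratio $|Z(v)|/\|v\|$ is bounded below, locally uniformly on $\fZ^\circ$. The deformation theorem of \cite{Bri07} gives the covering property. If all points are stable of phase $1$, then \eqref{eq:depth} shows that every stable object of phase in $(0,1]$ is a sheaf, so the heart is $\Coh_I$.

(2) On the wall, $M=\cO_G(a)$ and $M'=\cO_G(a-1)[1]$ are semistable of phase $1$. Every root or radical class of negative real charge is a non-negative integral combination of their classes. So they are stable, and by \eqref{eq:euler} no other stable object of phase $1$ has one of these two classes. Thus $\cO_p$ is stable on the wall for $p\notin G$. For $p\in G$, the cohomology sheaves of $T_M(\cO_p)$ give a non-split triangle $M'\to H_M(\cO_p)\to M$. Just beyond the wall $M$ has larger phase than $M'$, so all $H_M(\cO_p)$ are stable there. Now apply (1).

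(3) The claim is clear for $A(F)$. We have $T_{\cO_F}(\cO_p)=\mathcal I_p[1]$, and $\mathcal I_p$ is stable for $\beta=0$ because $\chi(\cO_D)=-D^2/2\geq1$ for all divisors $0<D<F$. Apply (1) again.
\end{proof}

\subsection{Chambers and residues}
Let $\Sigma=\Sigma_I$ be the universal cover of $\Stab_I$, with a chosen lift of $c_0$. Each of its points determines a stability condition. For $\psi\in\bR$ put
\[
\eta_\psi=\operatorname{Im}\bigl(e^{-\sqrt{-1}\pi\psi}Z\bigr).
\]
This form is positive on $\cP(\psi,\psi+1)$. It ranges over an affine space $L_\psi$ of linear forms with prescribed restriction to $R$. If $\xi-\psi\notin\bZ$, then $(\eta_\psi,\eta_\xi)$ identifies $\fZ$ with $L_\psi\times L_\xi$.

Call $\psi$ a \emph{cusp} if $\eta_\psi$ kills a non-zero element of $R$. The cusps are the integers in type ADE, and they are dense in the elliptic case. Call $\psi$ \emph{admissible} if it is a cusp or $I$ is of type ADE. For admissible $\psi$ the root hyperplanes in $L_\psi$ are locally finite. A \emph{$\psi$-chamber} is a component of the subset of $\Sigma$ where $\eta_\psi$ kills no root. It is homeomorphic to the convex set $(\text{a region of }L_\psi)\times L_\xi$. A \emph{gallery} is a sequence of $\psi$-chambers in which consecutive terms share a wall. Any two $\psi$-chambers are joined by a gallery. We use four facts.

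\begin{enumerate}
\item[(C1)] Along a path on which $\eta_\psi$ is constant, so are $\cP(>\psi)$ and $\cP(\geq\psi)$. This is the standard invariance of the heart under real variations of the charge; see \cite{Bay}.

\item[(C2)] If $\psi$ is a cusp, a $\psi$-chamber has a \emph{model}: an autoequivalence $g$ carrying $c_0$ to its image in $\Stab_I$, up to the action of $\GLt$, with $\cP(\psi,\psi+1]=g(\Coh_I)$. For $\psi=0$, Proposition \ref{prop:stab}(2) gives a product of twists $H_{\cO_G(a)}$, $G\in I$. The other cusps are reached by shifts and, in the elliptic case, by $T_{\cO_F}$ and line bundles, which induce all of $\SL(R)$. Crossing the wall $(G,a)$ replaces $g$ by $gH_{\cO_G(a)}$. We often use a model to assume that a given chamber is $c_0$ and $\psi=0$.

\item[(C3)] If $\psi$ is admissible but not a cusp, the heart $\cP(\psi,\psi+1]$ is constant on each $\psi$-chamber and has finite length. The classes of its simple objects form a basis of the affine root system and define the walls of the chamber. Indeed, $\eta_\psi$ is bounded below by a positive constant on the stable objects of the heart, which gives finite length. The simple objects generate $\Lambda$, have non-positive mutual products, and are connected by extensions since $\cD_I$ is indecomposable. So they form an affine Dynkin diagram.

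\item[(C4)] For every $\sigma$ and every root $\alpha$, there are objects of class $\alpha$ whose Harder--Narasimhan phases are arbitrarily close to a given phase of $Z(\alpha)$. Indeed, move $\sigma$ slightly to a general point of a wall $\eta_\psi(\alpha)=0$ with $\psi$ admissible. There $\pm\alpha$ is the class of a semistable object $g(\cO_G(a))$, or of a simple object as in (C3).
\end{enumerate}

Let $\psi$ be a cusp and $J\subsetneq I$. The \emph{$J$-residue} of a $\psi$-chamber with a model consists of the chambers reached by words in the letters $(G,a)$ with $G\in J$. Put $\Sigma_J=\prod\Sigma_{J'}$, the product over the connected components $J'$ of $J$.

\begin{lemma}\label{lem:residue}
Two such words with the same endpoint in $\Sigma_J$ have the same endpoint in $\Sigma_I$.
\end{lemma}
\begin{proof}
We may start at $c_0$. Choose $\theta\in L_0$ vanishing on $J$ and positive on $I\setminus J$. Represent linear forms on $\bZ^J$ by real divisors supported on $J$, which extends them to $\bZ^I$. For small $\varepsilon>0$, the map $(\beta,\eta)\mapsto(\beta,\theta+\varepsilon\eta/(1+\|\eta\|))$ sends $\prod\fZ^\circ_{J'}$ into $\fZ^\circ_I$. It commutes with the reflections in the roots supported on $J$, and it respects chambers and walls. Lift it to the universal covers.
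\end{proof}

If $\psi$ is a cusp and $\eta_\psi(\sigma)\neq0$, the $\psi$-chambers with $\sigma$ in their closure lie in a single $J$-residue $\cR(\sigma,\psi)$. Here $J$ is the set of curves killed by $\eta_\psi(\sigma)$ in the model. This residue is constant along paths with constant $\eta_\psi$, and
\begin{equation}\label{eq:semi}
\cR(\sigma',\psi)\subset\cR(\sigma,\psi)\quad\text{for $\sigma'$ near $\sigma$}.
\end{equation}
Given a $\psi$-chamber $c$ with $\psi$ admissible, a cusp $\xi\in(\psi,\psi+1)$ and $0\neq\theta\in L_\xi$, we write $\cR(c,\theta)=\cR(\sigma,\xi)$, where $\sigma$ is any point of $c$ with $\eta_\xi(\sigma)=\theta$.

\section{Separation of orthogonal classes}\label{sec:sep}
Fix a $\psi$-chamber $c$ with heart $\cA$. If $\psi$ is a cusp, we use a model to identify $\cA$ with $\Coh_I$. The positive multiples of the elements of $L_\xi$, $\psi<\xi<\psi+1$, are called \emph{transverse}. At a cusp these are the forms with $\theta(\delta)>0$. Otherwise every form is transverse.

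An \emph{orthogonal pair} consists of a class $\cT\subset\cA$ closed under quotients and a class $\cF\subset\cA$ closed under subobjects, with $\Hom(\cT,\cF)=0$. At a cusp we also require:
\begin{quote}
$(*)$ $\cF$ contains no skyscraper sheaf, and there are finitely many $Q_i\in\cT$ and $U_j\in\cF$ such that the classes of objects of $\cT$ lie in the cone spanned by $\delta$ and the $[Q_i]$, and those of $\cF$ in the cone spanned by $-\delta$ and the $[U_j]$.
\end{quote}
A \emph{separator} is a non-zero transverse form which is $\geq0$ on $\cT$ and $\leq0$ on $\cF$. It is \emph{strict} if it vanishes on no non-zero object of $\cT\cup\cF$.

By taking images and cokernels of endomorphisms, one writes the class of any object of $\cT$ as a sum of classes of bricks in $\cT$. Images and kernels do the same for $\cF$. In type ADE these classes lie in finitely many cosets of $\bZ\delta$. Hence in all cases the sign conditions on a transverse form reduce to finitely many inequalities, each given by an object or by $\pm\delta$.

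\begin{proposition}\label{prop:sep}
Every orthogonal pair has a separator. If it has no strict separator, then:
\begin{enumerate}
\item the separators form a convex subset of $\bR_{>0}L_\xi$ for a cusp $\xi\in(\psi,\psi+1)$;
\item if $\psi$ is a cusp, then $I$ is elliptic, and each component of $F$ lies in the support of an object of $\cT$ and of an object of $\cF$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $\cT$ and $\cF$ are closed under extensions.

\emph{Step 1: existence at a cusp.} Fix $\eta$ as in $c_0$, put $\mu_\beta=(\chi-\beta(c_1))/\eta(c_1)$, and discard the zero-dimensional $Q_i$. A separator $\chi-\beta-\mu\eta$ exists if one of the two lists is empty, or if
\[
f(\beta)=\max_j\mu_\beta(U_j)-\min_i\mu_\beta(Q_i)
\]
is $\leq0$ somewhere. Otherwise this convex piecewise linear function attains a positive minimum at some $\beta$, which gives a point $\sigma\in c_0$. Zero is a subgradient there. So there are a direct sum $U$ of $U_j$'s of maximal slope and a direct sum $Q$ of $Q_i$'s of minimal slope with $c_1(U)=c_1(Q)\neq0$. By $(*)$ both are $\sigma$-semistable, and $U$ has the larger phase. Thus $\Hom(U,Q)=0=\Hom(Q,U)$, and $(Q,Q)=(Q,U)\leq0$. Both classes therefore lie in $R$, and $I$ is elliptic.

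Let $\xi$ be the phase of $Q$; it is a cusp. For $E\in\cP(\xi)$ we have $\Hom(U,E)=0$ and $(E,U)=0$, so $E\perp U$ as soon as $\Hom(E,U)=0$. Hence orthogonality to $U$ passes to quotients in $\cP(\xi)$, and then also to subobjects. All stable factors $E_l$ of $Q$ are therefore orthogonal to $U$. Any other stable $E\in\cP(\xi)$ has $(E,E_l)\leq0$ and $(E,Q)=0$, so $E\perp E_l$ for all $l$.

Take a model $g$ of a $(\xi-1)$-chamber with $\sigma$ in its closure, and a point $p\in\Supp g^{-1}Q$. The object $g(\cO_p)\in\cP(\xi)$ is indecomposable and not orthogonal to $Q$. So all its stable factors are among the $E_l$, and $g(\cO_p)\perp U$. But the class of $g^{-1}U$ lies in $R\setminus\bZ\delta$, so its support is all of $F$. This is a contradiction.

\emph{Step 2: existence away from cusps} (compare \cite{Shi}). Here $I$ is of type ADE, and we may take $0<\psi<1$. For this step enlarge $(\cT,\cF)$ to a torsion pair, and suppose that it has no separator. Let $K_\cT$ be the cone of forms $\geq0$ on $\cT$, and $K_\cF$ the cone of forms $\leq0$ on $\cF$.

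Fix $\xi\in(1,\psi+1)$. A form $\theta\in L_\xi$ killing no root defines a torsion pair $\cT_\theta=\cP(\xi,\psi+1)$, $\cF_\theta=\cP(\psi,\xi)$, computed at any point of $c$ with $\eta_\xi=\theta$. For a negative multiple of $\eta_\psi$ we have $\cT_\theta=0$. Suppose that $\cT_\theta\subset\cT$. Then $\theta\in K_\cF$, and as $\theta$ is not a separator there is $0\neq Q\in\cT\cap\cF_\theta$. A simple quotient of $Q[1]$ in $\cP(\xi,\xi+1]$ has the form $M[1]$, where $M\in\cF_\theta$ and $Q\to M$ has cokernel in $\cT_\theta$. So $M\in\cT$. By (C3) we may cross the wall $\theta(M)=0$. This enlarges $\cT_\theta$ to the torsion class generated by it and $M$, which still lies in $\cT$.

Repeating this, we find infinitely many alcoves in $K_\cF\cap L_\xi$. This polyhedron is thus unbounded, so there is $0\neq\theta_2\in K_\cF\cap\delta^\perp$. Dually, there is $0\ne\theta_1\in K_\cT\cap\delta^\perp$.

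Let $\alpha$ be a root with $\theta_2(\alpha)>0$, and add a multiple of $\delta$ to make $\eta_\psi(\alpha)>0$. At a point of $c$ with $\eta_1=\theta_2$, (C4) gives an object of class $\alpha$ in $\cP(1,\psi+1)$. It has no maps to $\cF$, so it lies in $\cT$, and $\theta_1(\alpha)\geq0$. Hence $\theta_1$ and $\theta_2$ lie in a common closed Weyl chamber of the Euclidean space $\delta^\perp$. By irreducibility their inner product is positive.

Consequently the point $\theta$ of $K_\cF\cap\delta^\perp$ nearest to $\theta_1$ is non-zero. It is not a separator, so there is $0\neq Q\in\cT$ with $\theta<0$ on all its non-zero subobjects. If $U\in\cF$ and $\theta(U)=0$, then $\theta\geq0$ on the quotients of $U$. So $\Hom(U,Q)=0$ and $(Q,U)\leq0$. Since $K_\cF$ is polyhedral, $\theta+\varepsilon(Q,-)\in K_\cF\cap\delta^\perp$ for small $\varepsilon>0$. This point is nearer to $\theta_1$, because $(\theta_1-\theta)(Q)>0$. This is a contradiction.

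\emph{Step 3: strictness.} Suppose that there is no strict separator, and let $K$ be the polyhedral cone which is the closure of the set of separators.

Assume first that $K\subset\delta^\perp$, so that $\psi$ is not a cusp. If $K$ contained a line, a non-zero form would kill all composition factors of objects of $\cT\cup\cF$. Some simple object would not occur among these factors, and its multiplicity would be an element of $K$ not killing $\delta$. So $K$ contains no line, and $K\setminus0$ is convex.

Otherwise choose $\theta$ in the relative interior of $K$ with $\theta(\delta)\neq0$. As $\theta$ is not strict, some of the defining inequalities given by objects are equalities at $\theta$, hence on all of $K$. By Farkas' lemma they satisfy a positive linear relation. So there are non-zero $Q\in\cT$ and $U\in\cF$ with $[Q]=[U]$. Every element of $K$ kills such a class.

If $h\colon U\to Q$ is non-zero, then it is not invertible, and $(\operatorname{coker}h,\ker h)$ is another such pair. The image of $h$ is killed by $\theta$, so its class is not a multiple of $\delta$. Hence $c_1(U)$ drops if $\psi$ is a cusp, and the length of $U$ drops otherwise. Eventually $\Hom(U,Q)=0$, and then $(Q,Q)=(Q,U)\leq0$. Thus $K$ kills a class $[Q]=[U]\in R\setminus\bZ\delta$. This gives (1) and (2).
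\end{proof}

To compare two chambers we will enlarge the pair.

\begin{lemma}\label{lem:enlarge}
Let $(\cT,\cF)$ be an orthogonal pair and $\sigma\in c$. Let $\psi<\psi'<\psi_1<\psi+1$, with $\psi_1$ admissible and $\cT\subset\cP_\sigma(>\psi_1)$. Then $(\cT,\cF\cup\cP_\sigma(\psi,\psi_1])$ is an orthogonal pair. Each of its separators has a positive multiple in some $L_\xi$ with $\psi'<\xi<\psi+1$. The dual statement, which enlarges $\cT$, also holds.
\end{lemma}
\begin{proof}
Let $I$ be elliptic. The points in a model of a chamber adjacent to $\sigma$ give an object of $\cP_\sigma(\psi_1)$ with class $r\in R$. Since $\theta(r)\leq0$ for a separator $\theta$, we get $\xi\geq\psi_1$. The stable classes in $\cP_\sigma(\psi,\psi_1]$ lie in finitely many cosets of $\bZ r+\bZ\delta$. In each coset their coordinates along $r$ and $-\delta$ are bounded below, so Dickson's lemma gives $(*)$.

In type ADE, $(*)$ holds because stable objects have finitely many values of $c_1$ and the slopes are bounded above. The claim about $\xi$ can fail only if $(\psi,\psi']$ contains an integer and $\theta(r)\geq0$ for the class $r=\pm\delta$ of that phase. But (C4) gives $\theta(\alpha+lr)\leq0$ for all roots $\alpha$ and $l\gg0$, which would then force $\theta=0$. The dual statement is proved in the same way.
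\end{proof}

\section{Reduction of bricks}\label{sec:bricks}
\subsection{Windows}
Let $x\in D^b(F)$ be a brick and $I$ a block. We do not assume that $x\in\cD_I$. If $I$ is a point $p$, let $\Sigma_p$ be a single chamber, consisting of the stability condition in which $\cO_p$ has phase $1$. For $\sigma\in\Sigma_I$ put
\begin{gather*}
\phi^-(\sigma)=\inf\{\phi\mid\Hom(x,\cP(\phi))\neq0\},\qquad
\phi^+(\sigma)=\sup\{\phi\mid\Hom(\cP(\phi),x)\neq0\},\\
V(s,t)=\{\sigma\in\Sigma_I\mid s<\phi^-(\sigma),\ \phi^+(\sigma)<t\}.
\end{gather*}
If $|I|$ misses $\Supp x$, then $V(s,t)=\Sigma_I$. We assume from now on that these sets meet.

The \emph{generic window} of $x$ along a set of components is the smallest interval $(s,t)$ with integer endpoints such that the stalks of $x$ at their generic points lie in degrees $[1-t,-s]$. It is empty if these stalks vanish. Call a component \emph{adjacent} to $I$ if it meets $|I|$ without being contained in it. If $x\notin\cD_I$, the generic window $(s_0,t_0)$ along the adjacent components is non-empty, since $\Supp x$ is connected. Put
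\[
k_0=t_0-s_0-1\geq0\quad\text{if }x\notin\cD_I,\qquad k_0=1\quad\text{if }x\in\cD_I.
\]

\begin{theorem}\label{thm:key}
Assume that $x\notin\cD_I$ or $(x,x)=0$.
\begin{enumerate}
\item Let $I$ be non-elliptic. There is an interval $W_I(x)$ with integer endpoints such that, for integers $s<t$, the set $V(s,t)$ contains a $0$-chamber if and only if $W_I(x)\subset(s,t)$. The $0$-chambers in $V(s,t)$ then form a gallery-connected set. If $x\notin\cD_I$, then $W_I(x)=(s_0,t_0)$; otherwise $W_I(x)$ has length $2$.
\item Let $x\in\cD_I$. There is a cusp $\xi_0$ such that the $\xi_0$-chambers whose model $g$ makes $g^{-1}x$ a shifted skyscraper sheaf form a non-empty gallery-connected set.
\end{enumerate}
\end{theorem}

The proof, by induction on the number of curves in $I$, occupies the rest of this section.

\begin{lemma}\label{lem:window}
\begin{enumerate}
\item The bounds $\phi^\pm$ are attained and continuous.
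\item Let $s,t\in\bZ$. A $0$-chamber with model $g$ lies in $V(s,t)$ if and only if $g^{-1}x$ satisfies the same condition for each of the blocks $p\in|I|$.
\item If $x\notin\cD_I$, then $\phi^-\leq s_0+1$ and $\phi^+\geq t_0-1$ on $\Sigma_I$.
\item Let $k\geq0$ be an integer, and let $\sigma\in\overline{c_0}$ satisfy $\phi^-\geq0$ and $\phi^+\leq k$. If $\eta(G)>0$ at $\sigma$, then the generic window along $G$ is contained in $(0,k)$.
\item Let $s,t\in\bZ$. A wall between two $0$-chambers in $V(s,t)$ lies in $V(s,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is standard for $x\in\cD_I$ and clear for points. In the remaining case $|I|$ contracts to a rational double point, so on a neighborhood in $F$ it is the zero set of a function $f$. The cone $u$ of $f\colon x\to x$ lies in $\cD_I$. On a stable object $f$ is nilpotent, hence zero. The long exact sequences then show that $\phi^-$ and $\phi^++1$ are the extreme Harder--Narasimhan phases of $u$.

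(2) By \eqref{eq:depth}, the pointwise conditions say that near $|I|$ the complex $g^{-1}x$ lies in degrees $[1-t,-s]$ and that $\cH^{1-t}$ has no zero-dimensional subsheaf. This implies the required vanishing on $\cD_I$. The converse is clear.

(3) On a $0$-chamber, apply \eqref{eq:depth} at the points where the adjacent components meet $|I|$. Then use continuity.

(4) Let $m\leq n$ be the extreme degrees at the generic point of $G$. Clearing denominators in maps to and from the residue field $\bC(G)$ gives non-zero maps $x\to\cO_G(a)[-n]$ and $\cO_G(b)[-m]\to x$ for some $a,b$. All line bundles on $G$ lie in $\cP_\sigma(0,1)$. So $n\leq0$ and $m\geq1-k$.

(5) An object which is stable of phase $\leq s$ on the wall is still so on at least one side of it. The same holds for phases $\geq t$.
\end{proof}

\subsection{The two ends of a brick}
Let $\cA$ be a bounded heart in $\cD_I$ and $k\geq0$ an integer, with
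\[
\Hom(x,\cA[-j])=0=\Hom(\cA[k+j],x)\quad\text{for all }j>0.
\]
Let $\cT$ consist of the $Q\in\cA$ with a map $x\to Q$ whose composite with every non-zero $Q\to A$ in $\cA$ is non-zero. Dually, let $\cF$ consist of the $U\in\cA$ with a map $U\to x[-k]$ whose composite with every non-zero $A\to U$ is non-zero. Then $\cT$ is closed under quotients and $\cF$ under subobjects.

\begin{lemma}\label{lem:orth}
If $k\geq k_0$, then $\Hom(\cT,\cF)=0$.
\end{lemma}
\begin{proof}
It suffices to show that any $E\in\cT\cap\cF$ is zero. Let $f\colon x\to E$ and $f'\colon E\to x[-k]$ be the given maps. Then $f'f=0$: for $k>0$ it is a negative self-extension, and for $k=0$ it is not invertible, as $x\notin\cD_I$. So $f'$ factors through a map $h\colon N\to x[-k]$, where $N$ is the cone of $f$. The defining property of $f$ gives $\Hom(N,\cA[j])=0$ for $j\leq0$.

We claim that $f'$ is a composite $E\to N\to M\to x[-k]$ with $M\in\cD_I$. This is clear if $x\in\cD_I$. Otherwise let $\cD'$ consist of the complexes vanishing at the generic points of the adjacent components. For the standard t-structure on $D^b(F)/\cD'$, the object $N\cong x[1]$ lies in degrees $\leq-s_0-1$, and $x[-k]$ lies in degrees $\geq1-t_0+k\geq-s_0$. So $h$ vanishes in the quotient and factors through an object of $\cD'$. That object is the sum of some $M\in\cD_I$ and a complex supported away from $|I|$, which receives no map from $E$. This proves the claim.

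The map $N\to M$ factors through the truncation $\tau^{\cA}_{\leq-1}M$, which has no maps to $x[-k]$. Hence $f'=0$ and $E=0$.
\end{proof}

This proves Theorem \ref{thm:key} for a point $p$. Take $\cA=\cP(\phi^-)$ and $k=\phi^+-\phi^-$. If $k\geq k_0$, the simple object of $\cA$ would lie in $\cT\cap\cF$. So $k<k_0$. If $x\in\cD_p$, then $x$ is a shifted sheaf, hence a shift of $\cO_p$. Otherwise equality holds in Lemma \ref{lem:window}(3).

From now on $I$ is a configuration, $x$ is as in Theorem \ref{thm:key}, and the theorem is known for smaller blocks. A \emph{frame of size $k+1$} is an admissible phase $\psi$ together with a $\psi$-chamber $c\subset V(\psi,\psi+k+1)$. By (C2) and (C3) it is enough that $c$ meets this set. The heart of $c$ carries classes $\cT_c$ and $\cF_c$ as above.

At a cusp, in a model, these classes consist of the quotients of $\cH^0(x)$ and the subsheaves of $\cH^{-k}(x)$ which are supported on $|I|$. In all cases a map from $x$ to an object of the heart factors through a subobject in $\cT_c$, and dually for $\cF_c$. So on $c$, for $\psi<\xi<\psi+1$,
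\begin{equation}\label{eq:dict}
\phi^-\geq\xi\iff\eta_\xi\geq0\text{ on }\cT_c,\qquad
\phi^+\leq\xi+k\iff\eta_\xi\leq0\text{ on }\cF_c.
\end{equation}
The same holds with strict inequalities on non-zero objects.

Condition $(*)$ holds for the quotients and subsheaves of a fixed object of $\Coh_I$, because $c_1$ takes finitely many values on them and $\chi$ is bounded on the relevant side. For $\cT_c$ in type ADE, the same argument applies to its bricks. So for $k\geq k_0$, the pair $(\cT_c,\cF_c)$ is an orthogonal pair.

\begin{lemma}\label{lem:transport}
Let $c,c'$ be frames of size $k+1$, $k\ge0$, with phases $\psi<\psi'$, and let $\sigma\in c\cap c'$. Let $\psi'<\xi<\psi+1$. Suppose that $0\neq\theta\in L_\xi$ is $\geq0$ on $\cT_c$ and $\leq0$ on $\cF_c\cup\cP_\sigma(\psi,\psi']$.
\begin{enumerate}
\item The form $\theta$ is $\geq0$ on $\cT_{c'}$ and $\leq0$ on $\cF_{c'}$. If $\xi$ is a cusp, then $\cR(c,\theta)=\cR(c',\theta)$.
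\item If the assumed inequalities are strict, then a path in $V(\xi,\xi+k)$ joins $c$ to $c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cA,\cA'$ be the two hearts. An object of $\cT_{c'}$ is an extension of a quotient $Q\in\cP_\sigma(\psi',\psi+1]$ by an object of $\cP_\sigma(\psi+1,\psi'+1]$. The quotients of $Q$ in $\cA$ lie in $\cA'$, so $Q\in\cT_c$. Hence $\theta\geq0$ on both pieces.

An object $U\in\cF_{c'}$ lies in $\cA$, because $\phi^+<\psi+k+1$. Let $U_0$ be its largest subobject in $\cA$ killed by $U\to x[-k]$. Then $U/U_0\in\cF_c$. No non-zero subobject of $U_0$ lies in $\cA'$, so $U_0\in\cP_\sigma(\psi,\psi']$. Hence $\theta(U)\leq0$.

For $u\in[\psi,\psi']$ and $r\in[0,1]$, let $Z_{u,r}$ be the charge with
\[
\eta_u=\eta_u(\sigma),\qquad\eta_\xi=(1-r)\eta_\xi(\sigma)+r\theta.
\]
A root $\alpha$ killed by $\eta_u(\sigma)$ has, up to sign, $\sigma$-phase in $(\psi,\psi')$. Then $\eta_\xi(\sigma)(\alpha)<0$, and $\theta(\alpha)\leq0$ by (C4), strictly in case (2). So $Z_{u,r}\in\fZ^\circ$ for $r<1$, and also for $r=1$ in case (2). Lift this family to points $\sigma_{u,r}\in\Sigma$ with $\sigma_{u,0}=\sigma$. We have $\sigma_{\psi,r}\in c$ and $\sigma_{\psi',r}\in c'$.

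In case (2), the path $u\mapsto\sigma_{u,1}$ lies in $V(\xi,\xi+k)$ by \eqref{eq:dict} and (C1). If $\xi$ is a cusp, then for $r<1$ close to $1$ the residue $\cR(\sigma_{u,r},\xi)$ is independent of $u$. By \eqref{eq:semi} it lies in both $\cR(c,\theta)$ and $\cR(c',\theta)$. These residues share a chamber and are defined by the same form, so they coincide.
\end{proof}

\subsection{Lowering the amplitude}
Let $V=\Sigma$, or let $I$ be of type ADE and $V=V(s,t)$ with integers $s<t$. Put
\[
V_k=\{\sigma\in V\mid\phi^+(\sigma)-\phi^-(\sigma)<k\}.
\]

\begin{proposition}\label{prop:reduce}
The map $\pi_0(V_{k_0})\to\pi_0(V)$ is bijective.
\end{proposition}
\begin{proof}
For each integer $k\geq k_0$ we construct a locally constant map $\rho\colon V_{k+1}\to\pi_0(V_k)$. It will extend the natural map on $V_k$, and $\rho(\sigma)$ will lie in the component of $V$ containing $\sigma$. Since every path in $V$ lies in some $V_k$, these two properties give injectivity and surjectivity.

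All frames below have size $k+1$. If $V=V(s,t)$, we may assume $t-s\geq k+1$, and we use only frames with $(\psi,\psi+k+1)\subset(s,t)$.

\emph{Step 1: free frames.} Call a frame $c$ \emph{free} if it meets $V_k$. By \eqref{eq:dict} this means that it has a strict separator. For fixed $\eta_\psi$, the pairs $(\eta_{\psi+1/2},\mu)$ such that $\eta_{\psi+1/2}-\mu\eta_\psi$ is a strict separator then form a non-empty convex set. So the open set $c\cap V_k$ maps onto a region of $L_\psi$ with convex fibers, and it is connected. Let $\rho(c)$ be its component in $V_k$.

Call a frame \emph{good} if its phase is a cusp and, in the elliptic case, one of $\cT_c,\cF_c$ vanishes at the generic point of some component $G_0$. Good frames are free, by Proposition \ref{prop:sep}(2).

\emph{Step 2: frames which meet.} Let $c,c'$ be frames with phases $\psi<\psi'$, and let $\sigma\in c\cap c'$. We claim that at least one of the following holds.
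\begin{enumerate}
\item[(a)] Both frames are free and $\rho(c)=\rho(c')$.
\item[(b)] They have a common separator $\theta\in L_\xi$, with $\xi$ a cusp and $\cR(c,\theta)=\cR(c',\theta)$.
\end{enumerate}
If $\psi'\geq\psi+1$, then $\sigma\in V_k$ and (a) holds. Otherwise enlarge $\cF_c$ as in Lemma \ref{lem:enlarge}, with $\psi_1<\phi^-(\sigma)$, and apply Proposition \ref{prop:sep} and Lemma \ref{lem:transport}. We get (a) if the enlarged pair has a strict separator, and (b) if not.

Moreover, (a) holds if $c$ is good in type ADE, or if $\cT_c$ vanishes generically on a component in the elliptic case, by Proposition \ref{prop:sep}(2). Enlarging $\cT_{c'}$ instead, we likewise get (a) if $c'$ is good in type ADE, or if $\cF_{c'}$ vanishes generically on a component in the elliptic case.

\emph{Step 3: frames which share a wall.} Let $c,c'$ be frames of the same phase sharing a wall $(G,a)$. Assume that $c$ is good, with $G\neq G_0$ in the elliptic case. We claim that $\rho(c)=\rho(c')$.

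Take $c=c_0$. Just beyond the wall, $\cO_G(a-1)$ is stable of phase $<0$ and $\cO_G(a)$ is stable of phase $>1$. Hence
\[
\Hom(x,\cO_G(a-1))=0=\Hom(\cO_G(a)[k],x).
\]
We may therefore add the quotients of $\cO_G(a)$ to $\cT_c$ and the subsheaves of $\cO_G(a-1)$ to $\cF_c$. By Proposition \ref{prop:sep}(2) the new pair has a strict separator $\theta\in L_\xi$. Keep $\eta_\xi=\theta$ and move $\eta_0$ across $\eta_0(G)=0$. Since $\theta(\cO_G(a))>0>\theta(\cO_G(a-1))$, this path crosses the wall $(G,a)$. It stays in $V_k$ by (C1), which proves the claim.

\emph{Step 4: separators at cusps.} Let $c$ be any frame, and $\theta\in L_\xi$ a separator with $\xi$ a cusp. Let $\cR=\cR(c,\theta)$ be its $J$-residue, and choose $\sigma_\theta\in c$ with $\eta_\xi=\theta$. Using a model, assume that $\xi=0$ and $\sigma_\theta\in\overline{c_0}$. Write $\cR[a,b]$ for the set of chambers of $\cR$ contained in $V(a,b)$. At $\sigma_\theta$ we have $\phi^-\geq0$ and $\phi^+\leq k$, so $c_0\in\cR[-1,k+1]$. If $V=V(s,t)$, then $(-1,k+1)\subset(s,t)$ by integrality.

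The set $|I|$ is the disjoint union of smaller blocks $I'$, namely the connected components of $J$ and the points outside them. Let $W$ be the smallest interval containing $W_{I'}(x)$ for all those $I'$ which meet $\Supp x$. By induction, Lemma \ref{lem:window}(2) and Lemma \ref{lem:residue}, the set $\cR[a,b]$ is non-empty exactly when $W\subset(a,b)$, and it is then gallery-connected. In particular $W\subset(-1,k+1)$.

This inclusion is proper. If $x$ is supported on one block $I'$, then $W$ has length $2$ and $k\geq1$. Otherwise $W$ is the generic window along $I\setminus J$ and the components adjacent to $I$. The former contribute a subset of $(0,k)$, by Lemma \ref{lem:window}(4). The latter contribute an interval of length at most $k_0+1\leq k+1$.

So at least one of $\cR[-1,k]$ and $\cR[0,k+1]$ is non-empty. If both are, they intersect. Their members are frames of phase $-1$ and $0$ respectively. For $G_0\in I\setminus J$, the class $\cT$ vanishes generically on $G_0$ in the first case and $\cF$ does in the second, again by Lemma \ref{lem:window}(4). So these frames are good, and by Step 3 they all have the same value of $\rho$. Call it $\rho(c,\theta)$. It lies in the same component of $V$ as $c$, by the connectedness of $\cR[-1,k+1]$ and Lemma \ref{lem:window}(5).

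Suppose that $c$ is free. We show that $\rho(c,\theta)=\rho(c)$. Take $\sigma_1\in c\cap V_k$ lying in a $0$-chamber. At $\sigma_1$ we have $\phi^+<k$ or $\phi^->0$. By \eqref{eq:dict}, the same inequality holds on the segment from $\sigma_1$ to $\sigma_\theta$ in $c$, except possibly at $\sigma_\theta$. Near that end the segment lies in one chamber $c''$ of $\cR$. In the first case $c''\in\cR[-1,k]$ has phase $-1<\psi$. In the second case $c''\in\cR[0,k+1]$ has phase $0>\psi$. In either case the last paragraph of Step 2 gives $\rho(c)=\rho(c'')=\rho(c,\theta)$.

Suppose that $c$ is not free. By \eqref{eq:semi}, $\rho(c,\theta)$ is locally constant in $\theta$, so it is constant by Proposition \ref{prop:sep}(1). We define $\rho(c)$ to be this value.

\emph{Step 5: conclusion.} By Steps 2 and 4, frames which meet have the same value of $\rho$. If $V=V(s,t)$ with $t-s=k+1$, then all frames are good and Step 3 defines $\rho$ on $V$.

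Otherwise each point of $V_{k+1}$ has a ball around it which lies in $V(\psi,\psi+k+1)$ for two nearby allowed phases $\psi$. The frames of these two phases cover the ball outside a subset of codimension two, so they all give the same value. This defines the locally constant map $\rho$, and it has the two required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
By Proposition \ref{prop:reduce} for $V=\Sigma$, the set $\Omega=\{\phi^+-\phi^-<k_0\}\subset\Sigma$ is non-empty and connected.

(1) If $x\notin\cD_I$, Lemma \ref{lem:window}(3) shows that on $\Omega$
\[
s_0<\phi^-\leq s_0+1,\qquad t_0-1\leq\phi^+<t_0.
\]
If $x\in\cD_I$, then on $\Omega$ the object $x$ has a well-defined phase $\xi_0\in[\phi^-,\phi^+]$. Since $[x]\in R$, this phase is constant and is a cusp. The same inequalities then hold with $(s_0,t_0)=(\xi_0-1,\xi_0+1)$. In type ADE, therefore, $\Omega\cap V(s,t)$ equals $\Omega$ if $(s_0,t_0)\subset(s,t)$, and is empty otherwise. By Proposition \ref{prop:reduce}, $V(s,t)$ is accordingly connected or empty. A general path in it gives a gallery.

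(2) Let $\cC$ be the set of chambers in the statement. We construct a locally constant map from $\Omega$ to the set of gallery components of $\cC$. Let $c$ be a frame of size $1$. Then $x$ lies in its heart and $\psi<\xi_0<\psi+1$. Let $K(c)$ be the set of non-zero $\theta\in L_{\xi_0}$ which are $\geq0$ on the quotients of $x$. It is convex. In type ADE this uses that every simple object occurs in $x$, so that $K(c)$ contains no opposite forms.

Let $c'$ be a frame of size $1$ and phase $\psi'>\psi$, and let $\sigma\in c\cap c'$. As $x$ is a brick, its proper quotients and proper subobjects form an orthogonal pair. Enlarge it by Lemma \ref{lem:enlarge} and take a separator $\theta$. We make $\theta(x)=0$ by subtracting a multiple of $\eta_\psi(\sigma)$ if $\theta(x)>0$, and by adding a multiple of $\eta_{\psi'}(\sigma)$ if $\theta(x)<0$. The result is transverse, is $\geq0$ on the quotients of $x$, and is $\leq0$ on $\cP_\sigma(\psi,\psi']$. It is non-zero also in type ADE, since $x$ is not simple there by (C3). After scaling, Lemma \ref{lem:transport}(1) gives
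\begin{equation}\label{eq:common}
\theta\in K(c)\cap K(c'),\qquad\cR(c,\theta)=\cR(c',\theta).
\end{equation}
Every $c$ meets such a $c'$, so $K(c)\neq\emptyset$.

Let $\theta\in K(c)$, with $J$-residue $\cR(c,\theta)$. By Lemma \ref{lem:window}(4) with $k=0$, in the model $x$ vanishes generically on $I\setminus J$. So it is supported on one smaller block. By induction and Lemma \ref{lem:residue}, the set $\cC\cap\cR(c,\theta)$ is non-empty and gallery-connected. Its component in $\cC$ is independent of $\theta$ by \eqref{eq:semi}, and is the same for frames which meet by \eqref{eq:common}.

As in Step 5 we obtain a locally constant, hence constant, map on $\Omega$. A chamber $c''\in\cC$ lies in $\Omega$. At a general point $\sigma\in c''$, the choice $\theta=\eta_{\xi_0}(\sigma)$ shows that the value is the component of $c''$. So $\cC$ has exactly one component.
\end{proof}

\section{Applications to autoequivalence groups}\label{sec:app}
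\subsection{Generators}
Let $\mathcal G$ be the group generated by $A(F)$ and $B(F)$, together with $T_{\cO_F}$ if $F$ is a Kodaira fiber.

\begin{lemma}\label{lem:family}
Let $(x_\lambda)$ be a family of pairwise orthogonal bricks, each supported on a block and with $(x_\lambda,x_\lambda)=0$. Then some $g\in\mathcal G$ carries all of them to shifted skyscraper sheaves.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:key}(2) we may assume that one member is a shifted skyscraper sheaf. Suppose that $x_\lambda$ is not. Its support is a configuration avoiding all points already obtained, so it is of type ADE. Twists along its curves turn $x_\lambda$ into a shifted skyscraper sheaf, and they fix the points already obtained. This increases the number of components containing such a point, so the process stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1), (2) and the last assertion]
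Let $\Phi\colon D^b(Y)\to D^b(F)$ be an equivalence. The objects $x_y=\Phi(\cO_y)$ are pairwise orthogonal bricks with $\Ext^1(x_y,x_y)\neq0$. The functor $\Phi$ preserves perfect complexes, and $E\otimes\omega[1]$ is the unique object representing $\Hom(E,-)^*$ on perfect complexes \cite{Bal}. Hence $x_y\otimes\omega_F\cong x_y$. So $\omega_F$ has degree zero on every curve in $\Supp x_y$, and these curves are $(-2)$-curves.

By Lemma \ref{lem:family}, after composing with an element of $\mathcal G$, we have $\Phi(\cO_y)=\cO_{f(y)}[n_y]$ for all $y$. Put $E=\Phi^{-1}(\cO_F)$. Then $\Ext^*(E,\cO_y)$ starts in degree $-n_y$, and $\Ext^*(\cO_y,E)$ starts in degree $n_y+1$. By \eqref{eq:depth} the stalk $E_y$ is non-zero and concentrated in degree $n_y$. As $Y$ is connected, $n_y$ is constant, and we may take it to be $0$.

The map $f$ is surjective, since no non-zero object is orthogonal to all $\cO_y$. By \eqref{eq:depth}, $\Phi$ identifies $\Coh Y$ with $\Coh F$. Such an equivalence of abelian categories is given by an isomorphism $Y\cong F$ and a line bundle (Gabriel's theorem; see \cite{CG}). On a Cohen--Macaulay projective curve, an autoequivalence of the derived category which is the identity on the powers of an ample line bundle is the identity \cite[Section 9 and Appendix B]{LO}. So for $Y=F$ we get $\Phi\in\mathcal G$.

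Finally, a spherical object on a Kodaira fiber is a perfect brick with $\Ext^1\neq0$. So it lies in the orbit of $\cO_p$ for a smooth point $p$. Since $T_{\cO_F}(\cO_p)=\cO_F(-p)[1]$, it lies in the orbit of $\cO_F$.
\end{proof}

\subsection{Relations}
\begin{proposition}\label{prop:sc}
For every configuration $I$, the space $\Stab_I$ is simply connected. For elliptic $I$ we have $\Stab^\dagger(F)\cong\Stab_I\times\GLt$.
\end{proposition}
\begin{proof}
We use induction on $I$. Let $c\subset\Sigma_I$ be a chamber lying over $c_0\subset\Stab_I$. Choose $G_0\in I$ and a point $p\in G_0$ on no other component. By Theorem \ref{thm:key}(2) for $x=\cO_p$, a gallery joins $c_0$ to $c$ through models in which $\cO_p$ is a shifted skyscraper sheaf. The twists along $J=I\setminus\{G_0\}$ fix $\cO_p$, whereas $H^{-1}_{\cO_{G_0}(a)}(\cO_p)$ has support $G_0$. So the gallery is a word in the letters of $J$.

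The product of the corresponding twists preserves $\Coh_I$, hence $\Coh_{J'}$ for each connected component $J'$ of $J$. By induction the word is closed in $\Sigma_J$. Lemma \ref{lem:residue} gives $c=c_0$, so $\Sigma_I=\Stab_I$.

For the second claim it remains to see that $\Stab_I$ contains no non-trivial even shift of $c_0$. This holds because the phase $\xi_0$ of $\cO_p$ is constant on $\Omega$.
\end{proof}

With Theorem \ref{thm:A}(2) and Proposition \ref{prop:stab}, this proves Theorem \ref{thm:C} for non-multiple fibers.

\begin{proof}[Proof of Theorem \ref{thm:B}]
In the Kodaira case choose a component $G_0$ of multiplicity one, and normalize charges by $Z(\delta)=-1$. The coordinates $\tau=Z(\cO_F)$ and $z=(Z(\cO_G(-1)))_{G\neq G_0}$ make $\widetilde\cE=\Stab^\dagger(F)/\bC$ a covering of $\cE$. In the other case, $z=(Z(\cO_G(-1)))_G$ does the same for $\widetilde\cE=\prod\Stab_I$, the product over the maximal configurations. By Proposition \ref{prop:sc}, $\widetilde\cE$ is the universal cover.

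By Theorem \ref{thm:A}, $\Auteq D^b(F)$ acts on $\widetilde\cE$, with $[1]$ acting trivially. In the non-Kodaira case we use here that the group is $\langle\Aut F,\Pic F,B(F)\rangle\times\bZ[1]$, as one sees on the points outside the $(-2)$-curves.

We compute the induced transformations of $\cE$. The twist $H_{\cO_G(a)}$ gives the reflection in $[\cO_G(a)]$. Line bundles, of degree zero in the Kodaira case, give the translations by $P$. In the Kodaira case, $T_{\cO_F}$ and $-\otimes\cO_F(p)$, for a smooth point $p\in G_0$, fix $\cO_G(-1)$ for $G\neq G_0$ and give $\SL_2(\bZ)$. An automorphism of $F$ gives its linear symmetry of $\Delta$, up to a translation by $P+\tau P$ in the Kodaira case. So the induced group is $\Gamma$, and we obtain $\Upsilon$.

A counterclockwise half-turn of $Z(\cO_G(a))$ leaves $c_0$ through the wall $(G,a)$. Proposition \ref{prop:stab}(2) therefore gives $\Upsilon(H_{\cO_G(a)})=h_{G,a}$.

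For surjectivity it suffices to realize each deck transformation $d$. We have $d(c_0)=g(c_0)$ for some $g\in B(F)$. On each $\bZ^I$, $g$ acts as an element of the finite or affine Weyl group preserving the fundamental chamber, hence trivially. So $g$ acts on the lattices $\Lambda$ as some line bundle $\mathcal L$ does, and $g\circ(-\otimes\mathcal L^{-1})$ induces $d$.

An element of $\ker\Upsilon$, after a shift, sends all skyscraper sheaves to skyscraper sheaves. So it is standard, as in the previous proof. A standard autoequivalence acts trivially exactly when it lies in $(\Aut^0F\ltimes\Pic^0F)\times\bZ[1]$.
\end{proof}

\subsection{Multiple fibers}\label{sec:multiple}
Let $F=mD$, where $D$ has type $\mathrm I_n$ with $n\geq2$, and let $j\colon D\to F$ be the inclusion. Then $\omega_F\cong\cO_F(-D)$. The curve $D$ is also a non-multiple fiber of another elliptic surface, so the results above apply to it. We transfer them to $F$. A comparison of this kind for thickenings of smooth curves appears in \cite{Kaw}.

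Say that $A\in D^b(F)$ \emph{descends} to $A'\in D^b(D)$ if their pushforwards to $S$ are isomorphic. If $A,B$ descend to $A',B'$, then \eqref{eq:les} and its analogue for $D\subset S$ show that
\begin{equation}\label{eq:lowest}
\bigoplus_{l\bmod m}\Ext^*_F(A(lD),B)\quad\text{and}\quad\bigoplus_{l\bmod m}\Ext^*_D(A'(lD),B')
\end{equation}
have the same lowest non-zero term, which can be computed on $S$.

\begin{lemma}\label{lem:descent}
If $\Ext^{<0}(A,A(lD))=0$ for all $l$ and the natural map $A\to A(D)$ is zero, then $A$ descends.
\end{lemma}
\begin{proof}
This is the Shamash--Eisenbud construction \cite[Section 7]{Eis}. Let $(\mathcal J,h_0)$ be a bounded below injective resolution of $i_*A$, and $s$ the equation of $D$. Choose a null-homotopy $h_1$ of $s$. For $l\geq2$ choose $h_l\colon\mathcal J\to\mathcal J(lD)$ of degree $1-2l$ with $\sum_{a+b=l}h_ah_b=0$. This is possible because the obstruction lies in $\Ext_S^{2-2l}(A,A(lD))=0$.

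On $\bigoplus_{l\geq0}\mathcal J(lD)t^l$, with $\deg t=2$, the operator $\partial=\sum h_lt^l$ satisfies $\partial^2=st$. So $(\ker s,\partial)$ is a complex of $\cO_D$-modules. Since $s$ acts surjectively and $t$ injectively, its projection to $\mathcal J$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} for multiple fibers, and of Theorem \ref{thm:A}(3)]
By \cite[Theorem 1.1]{Kar}, $\Stab^\dagger(F)$ and $\Stab^\dagger(D)$ cover the same domain of charges. The second is simply connected. So there is a covering $q\colon\Stab^\dagger(D)\to\Stab^\dagger(F)$ matching the standard chambers.

Tensoring by $\cO(D)$ is a deck transformation fixing the standard chamber, so it acts trivially on both spaces. Hence every stable object $A$ on $F$ satisfies the hypotheses of Lemma \ref{lem:descent}: the map $A\to A(D)$ is a non-invertible map between stable objects of the same phase.

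We claim that $j_*\cP_\sigma(\phi)\subset\cP_{q(\sigma)}(\phi)$ for all $\sigma$ and $\phi$. This condition on $\sigma$ is closed and holds on the standard chamber, so it suffices to show that it is open. Suppose that it holds at $\sigma$. If $A$ descends to $A'$, then $A$ and $j_*A'$ have the same extreme $q(\sigma)$-phases, by \eqref{eq:les}. These are the extreme $\sigma$-phases of $A'$.

Let the slicings of $\sigma'$ and $q(\sigma')$ be within $\varepsilon<1/8$ of those of $\sigma$ and $q(\sigma)$. Suppose that $E\in\cP_{\sigma'}(\phi)$ and $j_*E$ is not $q(\sigma')$-semistable. There is a triangle $A\to j_*E\to B$, with $A$ stable of phase $>\phi$ and all phases within $2\varepsilon$ of $\phi$. By Lemma \ref{lem:descent} and \eqref{eq:lowest} it descends to a triangle $A'\to E\to B'$, whose $\sigma'$-phases are within $4\varepsilon$ of $\phi$. This destabilizes $E$, which proves the claim.

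By the claim, $q(\sigma)$ determines $\sigma$. So $q$ is an isomorphism and $\Stab^\dagger(F)$ is simply connected.

Now let $\Phi\in\Auteq D^b(F)$ and $x_p=\Phi(\cO_p)$. As before, these are pairwise orthogonal bricks with $x_p(D)\cong x_p$ and $\Ext^1(x_p,x_p)\neq0$. Serre duality on $S$ gives $(x_p,x_p)=0$. By Lemma \ref{lem:descent} and \eqref{eq:lowest}, they descend to pairwise orthogonal bricks $x_p'$ with $x_p'(D)\cong x_p'$. Lemma \ref{lem:family} gives $g\in\Auteq D^b(D)$ with $x_p'=g(\cO_{f(p)})[n_p]$. The stalk argument used above, applied to $E=\Phi^{-1}(j_*g(\cO_D))$ with the help of \eqref{eq:lowest}, shows that $n_p$ is constant.

Thus for $\sigma\in g(c_0)$ all $x_p$ are $q(\sigma)$-semistable of one phase. Their class is primitive, so they are stable for general $\sigma$. By \eqref{eq:depth}, the stability condition $\Phi^{-1}(q(\sigma))$ has heart $\Coh F$ after a rotation, so it lies in $\Stab^\dagger(F)$. Hence $\Phi$ preserves $\Stab^\dagger(F)$.

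Finally, $A(F)$ and $B(F)$ preserve $\delta$ up to sign. Conversely, if $\Phi(\delta)=\pm\delta$, then $\Phi(c_0)$ is a $0$-chamber up to $\GLt$, where charges are now normalized by $Z(\cO_D)=\sqrt{-1}$. The proof of Proposition \ref{prop:stab}(2) applies to $F$, because tensoring by $\omega_S$ preserves stability and fixes each $\cO_G(a)$. So $\Phi(\Coh F)$ is a shift of $b(\Coh F)$ for some $b\in B(F)$, and $b^{-1}\Phi$ is standard.
\end{proof}

\end{document}
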